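\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[A short proof of the normal form]{A short proof of the normal form for space curves in a double plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiarli, Greco and Nagel described the ideal and the Hartshorne--Rao module of a space curve $C$ in a double plane by one matrix of forms in three variables. We give a short proof of their theorem. With one more row, their matrix becomes a square presentation matrix of $H^0_*(\cO_C)$ over the coordinate ring of the plane. Both directions of the theorem are read off from this presentation, with no free resolution of the ideal and no duality.
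\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hartshorne and Schlesinger \cite{HS} study a curve $C$ in a double plane $2H\subset\PP^3$ through three subschemes $Z\subset C'\subset P$ of $H$. Here $P$ is the largest curve in $C\cap H$, the finite scheme $Z$ records the embedded points of $C\cap H$, and $C'$ is the curve residual to $C\cap H$ in $C$. Chiarli, Greco and Nagel \cite{CGN} found a matrix that displays $Z$, $C'$ and the Hartshorne--Rao module $M_C$, and whose minors give the equations of $C$. The purpose of this note is to prove their theorem more simply.

To state it, let $H$ be the plane $x=0$, with coordinate ring $S=K[y,z,t]$. For $s\ge1$ consider a homogeneous matrix
\begin{equation}\label{B}
B=\begin{bmatrix}
a_{1,1}&\cdots&a_{1,s+1}&f_1\\
\vdots&&\vdots&\vdots\\
a_{s,1}&\cdots&a_{s,s+1}&f_s\\
p_1&\cdots&p_{s+1}&f_{s+1}
\end{bmatrix}\in S^{s+1,s+2}.
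\end{equation}
Let $A=(a_{i,j})$, and let $M$ consist of the first $s$ rows of $B$. Write $A_i$ and $B_i$ for the maximal minors of $A$ and $B$ that omit column $i$, and put
\begin{gather*}
I(A)=(A_1,\dots,A_{s+1})S,\qquad p=(-1)^sB_{s+2},\\
\eta=\deg f_1-\deg a_{1,1}-\sum_{j=1}^s\deg a_{j,j+1}+1.
\end{gather*}
The relevant conditions on $B$ are:
\begin{itemize}
\item[(i)] $M$ has rank $s$ at every point of $H$;
\item[(ii)] $p\ne0$;
\item[(iii)] $\eta\ge0$.
\end{itemize}
For a non-zero form $h\in S$ of degree $\eta$, define the ideal
$$
J(B,h)=(x^2,\ xp,\ phA_1+xB_1,\ \dots,\ phA_{s+1}+xB_{s+1})\subseteq S[x].
$$

\begin{theorem}[{\cite[Theorem 1.1]{CGN}}]\label{main}\mbox{}
\begin{itemize}
\item[(a)] Let $C\subset 2H$ be a curve that is not arithmetically Cohen--Macaulay. Then there is a homogeneous matrix $B$ as in \eqref{B}, with $s\ge1$ and satisfying {\rm(i)--(iii)}, such that
$$
I_{Z,H}=I(A),\qquad I_{C'}=(x,p),\qquad M_C\cong\coker M .
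$$
Moreover, $I_C=J(B,h)$ for some non-zero form $h$ of degree $\eta$.
\item[(b)] Let $B$ satisfy {\rm(i)--(iii)} and let $h\in S$ be any non-zero form of degree $\eta$. Then $J(B,h)$ is the saturated ideal of a curve $C\subset2H$ with $M_C\cong\coker M$. The triple of $C$ is given by
$$
I_{Z,H}=I(A),\qquad I_{C'}=(x,p),\qquad I_P=(x,ph)
$$
whenever $I(A)$ defines a finite scheme. This is automatic if none of $f_1,\dots,f_s$ is a non-zero constant.
\end{itemize}
\end{theorem}

The isomorphisms are of graded $S$-modules. The finiteness proviso in (b) is left tacit in \cite{CGN}. Stating it loses nothing, since the equality $I_{Z,H}=I(A)$ forces it. Remark \ref{unit} shows that it can fail when some $f_i$ is a unit.

The proof in \cite{CGN} first classifies the ideals that fit into a residual sequence like that of a curve. It then writes down a free resolution of each such ideal and verifies it with the Buchsbaum--Eisenbud criterion. Duality gives the dual of $M_C$, and the self-duality theorem \cite[Corollary 6.2]{HS} gives $M_C$ itself. We know of no other proof; the later work \cite{DN} on curves on quadrics quotes the result.

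Our starting point is that $B$ becomes square when the row $(0,\dots,0,ph)$ is appended, and that this square matrix presents the $S$-module $H^0_*(\cO_C)$ on generators $\gamma_1,\dots,\gamma_s,x,1$. Setting $x$ and $1$ equal to zero leaves $M$ as a presentation of $M_C$. Eliminating $\gamma_1,\dots,\gamma_s$ by Cramer's rule leaves the equations of $C$.

The ingredients have precedents. Projection onto $H$ and the sheaf $\cI_P/\cI_C$ are both used in \cite[Sections 2 and 6]{HS}. Square presentations of Cohen--Macaulay sheaves on hypersurfaces are classical; see \cite{Be}. Lemma \ref{cramer} is a special case of the exactness of the Buchsbaum--Rim complex \cite{BR}, and Lemma \ref{coprime} is the step for which \cite[Lemma 4.4]{CGN} appeals to a general bound on heights of determinantal ideals (see \cite{Br}). We prove both lemmas directly, and we use no result of \cite{CGN} or \cite{HS}. The minimal free resolution and the results on liaison in \cite{CGN} are not treated here.

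Section \ref{prelim} lists the textbook facts that we need. Section \ref{bordered} carries out the elimination, and Section \ref{curves} deduces the two parts of the theorem.

\section{Notation and Preliminaries}\label{prelim}

We keep the notation of the introduction and add the following conventions.

\begin{itemize}
\item The field $K$ is algebraically closed, $R=S[x]$, $\PP^3=\Proj R$, and $\fm=(y,z,t)S$.
\item A \emph{curve} is a closed subscheme $C\subset\PP^3$ all of whose associated points have dimension one; the empty scheme is allowed. Its saturated ideal is $I_C$, and $M_C=H^1_*(\cI_C)$. It is arithmetically Cohen--Macaulay exactly when $M_C=0$.
\item The \emph{triple} of a curve $C\subset2H$ is defined as follows. Extracting the greatest common divisor, write $\cI_{C\cap H,H}=q\,\cI_{Z,H}$, where $q\in S$ is a non-zero form and $Z$ is finite, possibly empty. Then $I_P=(x,q)$ and $I_{C'}=I_C:x$.
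\item A \emph{homogeneous} matrix comes with row degrees $r_i$ and column degrees $c_j$, and its $(i,j)$ entry lies in $S_{c_j-r_i}$. We call $c_j-r_i$ the degree of that entry even if the entry is zero. The columns of a presentation matrix are the relations.
\end{itemize}

The product $p_1a_{1,2}\cdots a_{s,s+1}$ is, up to sign, a term of $B_{s+2}$, and $\deg f_1-\deg a_{1,1}=\deg f_{s+1}-\deg p_1$. Hence
\begin{equation}\label{eta}
\eta=\deg f_{s+1}+1-\deg p .
\end{equation}

We use four standard facts. For (F1), (F2) and (F4) see \cite[Chapters 19, 20 and Appendix 4]{E}, and for (F3) see \cite[Chapter 1]{Mi}. Below, $E$ is a finitely generated graded $S$-module, and $\depth E\ge2$ means $H^0_\fm(E)=H^1_\fm(E)=0$.

\begin{itemize}
\item[(F1)] (Auslander--Buchsbaum.) The module of relations on a finite system of homogeneous generators of $E$ is free if and only if $\depth E\ge2$. If $E$ is also a torsion module, a basis of the relations forms a square matrix with non-zero determinant.

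\item[(F2)] The natural map $E\to H^0_*(\widetilde E)$ has kernel $H^0_\fm(E)$ and cokernel $H^1_\fm(E)$, so it is bijective if and only if $\depth E\ge2$. Since $H^0_*$ is left exact, the kernel of a graded map between two such modules again has depth at least $2$.

\item[(F3)] Let $J\subseteq R$ be a homogeneous ideal containing $x^2$ such that $R/J$ is a torsion $S$-module. Then $J=I_C$ for a curve $C$ if and only if $H^0_\fm(R/J)=0$ and $H^1_\fm(R/J)$ has finite length. In that case $M_C\cong H^1_\fm(R/J)$, and the exact sequence
$$
0\to R/I_C\to H^0_*(\cO_C)\to M_C\to0
$$
together with (F2) shows that $H^0_*(\cO_C)$ is a finitely generated torsion $S$-module of depth at least $2$. (As $x$ is nilpotent on $R/J$, the ideals $\fm$ and $(x,y,z,t)$ give the same local cohomology.)

\item[(F4)] (Hilbert--Burch.) If the $A_i$ have no common factor, then $I(A)$ is the saturated ideal of a finite subscheme of $H$, and the rows of $A$ are a basis of the relations among the $(-1)^iA_i$.
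\end{itemize}

\section{Modules with a bordered presentation}\label{bordered}

In this section $B$ is a homogeneous matrix as in \eqref{B} satisfying (i) and (ii), and $q\in S$ is a non-zero form of degree $\deg f_{s+1}+1$.

\begin{definition}\label{def}
The \emph{bordered matrix} of $B$ and $q$ is
$$
N=\begin{bmatrix}B\\ 0\ \cdots\ 0\ \ q\end{bmatrix}\in S^{s+2,s+2}.
$$
Let $\gamma_1,\dots,\gamma_{s+2}$ be the standard generators of $\Gamma=\coker N$. By the choice of $\deg q$, we can grade $\Gamma$ so that $\deg\gamma_{s+1}=1$ and $\deg\gamma_{s+2}=0$. Define a graded $S$-linear map $\varphi:R\to\Gamma$ by
$$
\varphi(1)=\gamma_{s+2},\qquad\varphi(x)=\gamma_{s+1},\qquad\varphi(x^2R)=0 .
$$
\end{definition}

To find $\ker\varphi$ we have to solve $Mv=0$. Let $W\in S^{s+2,s+2}$ be the alternating matrix determined by
\begin{equation}\label{W}
\rho\,W\;{}^t\sigma=\det\begin{bmatrix}M\\ \rho\\ \sigma\end{bmatrix}
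\qquad\text{for all rows }\rho,\sigma\in S^{s+2}.
\end{equation}
For $i\ne j$, the entry $W_{i,j}$ is, up to sign, the maximal minor of $M$ that omits columns $i$ and $j$. In particular $W$ is homogeneous. Its columns $w_1,\dots,w_{s+2}$ are the solutions of $Mv=0$ given by Cramer's rule.

\begin{lemma}\label{cramer}
The vectors $w_1,\dots,w_{s+2}$ generate $\ker M$.
\end{lemma}

\begin{proof}
By \eqref{W} we have $MW=0$ and $W\,{}^tM=0$, so $W$ induces a map $\psi:\coker{}^tM\to\ker M$. On the open set $W_{i,j}\ne0$, the columns of $M$ other than $i$ and $j$ form an invertible matrix. There the unit vectors $e_i,e_j$ give a basis of the source of $\psi$, and the coordinates $v_i,v_j$ identify its target with a free module of rank two. In these bases $\psi$ is the invertible matrix
$$
\begin{bmatrix}0&W_{i,j}\\-W_{i,j}&0\end{bmatrix}.
$$
By (i) these open sets cover $H$, so $\psi$ induces an isomorphism of sheaves. The source has depth at least $2$ by (F1), since ${}^tM$ is injective, and so does the target by (F2). Hence $\psi$ is bijective, again by (F2).
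\end{proof}

\begin{proposition}\label{elim}
With the notation above:
\begin{itemize}
\item[(1)] $\coker\varphi\cong\coker M$.
\item[(2)] $\ker\varphi=x^2R+S\,xp+\sum_{i=1}^{s+1}S\,(qA_i+xB_i)$. If $q=ph$, this is the ideal $J(B,h)$.
\item[(3)] Suppose that $\ker\varphi=I_C$ for a curve $C$, and that the $A_i$ have no common factor. Then $p$ divides $q$, and the triple of $C$ is given by $I_{Z,H}=I(A)$, $I_{C'}=(x,p)$, $I_P=(x,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Setting $\gamma_{s+1}=\gamma_{s+2}=0$ deletes the last two rows of $N$.

(2) For $\alpha,\beta\in S$, we have $\alpha+x\beta\in\ker\varphi$ if and only if
\begin{equation}\label{system}
Nv={}^t(0,\dots,0,\beta,\alpha)
\end{equation}
for some $v\in S^{s+2}$. The first $s$ equations say that $v\in\ker M$. So by Lemma \ref{cramer} it suffices to compute the vectors $Nw_i$. In \eqref{W}, take for $\rho$ the rows of $N$ and for $\sigma$ the $i$-th unit row. This gives
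\begin{align*}
Nw_i&=(-1)^{s+i}\;{}^t(0,\dots,0,\,B_i,\,qA_i)\qquad(1\le i\le s+1),\\
Nw_{s+2}&={}^t(0,\dots,0,\,B_{s+2},\,0),
\end{align*}
and the formula for $\ker\varphi$ follows. If $q=ph$, then
$x(qA_i+xB_i)\in S\,xp+x^2R$. Thus $\ker\varphi$ is stable under multiplication by $x$, and it equals $J(B,h)$.

(3) By (2), the image of $I_C$ in $R/xR=S$ is $q\,I(A)$. With (F4) this identifies $P$ and $Z$.

Next let $\beta\in S$ with $x\beta\in I_C$, and take $v$ as in \eqref{system} with $\alpha=0$. The last equation gives $v_{s+2}=0$, and then $A\;{}^t(v_1,\dots,v_{s+1})=0$. Since $A$ has rank $s$, the vector $v$ is a multiple of
$$
w_{s+2}={}^t(\pm A_1,\dots,\pm A_{s+1},0)
$$
by a rational function. This function lies in $S$ because the $A_i$ have no common factor. Hence $\beta\in pS$. As $x^2,xp\in I_C$, we conclude that $I_C:x=(x,p)$.

Finally, $qA_i+xB_i\in I_C\subseteq(x,p)$. So $p$ divides every $qA_i$, and therefore it divides $q$.
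\end{proof}

\section{Curves in the double plane}\label{curves}

We first show that $H^0_*(\cO_C)$ has a bordered presentation.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(a)}]
Write $I_P=(x,q)$ with $q\in S$, and put $\Gamma=H^0_*(\cO_C)$. Restriction to $P$ maps $\Gamma$ to $H^0_*(\cO_P)=S/(q)$, sending $1$ to $1$ and $x$ to $0$. So there is an exact sequence
\begin{equation}\label{L}
0\to L\to\Gamma\to S/(q)\to0
\end{equation}
with $x\in L$. By (F2) and (F3), $L$ is a finitely generated torsion $S$-module of depth at least $2$. Choose homogeneous generators $\gamma_1,\dots,\gamma_{s+1}$ of $L$ with $\gamma_{s+1}=x$. By (F1), their relations are generated by the columns of a square homogeneous matrix
$$
D=\begin{bmatrix}A\\ p_1\ \cdots\ p_{s+1}\end{bmatrix},\qquad\det D\ne0 .
$$
Put $\gamma_{s+2}=1\in\Gamma$. Since $q\gamma_{s+2}\in L$, there is a homogeneous relation
\begin{equation}\label{rel}
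f_1\gamma_1+\dots+f_{s+1}\gamma_{s+1}+q\gamma_{s+2}=0 .
\end{equation}
Let $B$ be $D$ with the column ${}^t(f_1,\dots,f_{s+1})$ appended. Then $B$ is homogeneous, (ii) holds, and $\deg q=\deg f_{s+1}+1$.

By \eqref{L}, the elements $\gamma_1,\dots,\gamma_{s+2}$ generate $\Gamma$, and in any relation among them the coefficient of $\gamma_{s+2}$ is divisible by $q$. Subtracting a multiple of \eqref{rel} leaves a relation in $L$. Hence the bordered matrix $N$ of $B$ and $q$ presents $\Gamma$. The map $\varphi$ of Definition \ref{def} is then the natural map $R\to\Gamma$, whose kernel is $I_C$.

Deleting the last two rows of $N$, we see that $M$ presents $\Gamma/\varphi(R)=M_C$. This module is non-zero and has finite length, so $s\ge1$ and (i) holds.

Deleting the last row of $D$, we see that $A$ presents $L/Sx$. Since $Sx=Rx$ in $\Gamma$, the associated sheaf is
$$
\cI_P/\cI_{C\cap H}=q\,\cO_H/q\,\cI_{Z,H},
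$$
which has finite support. So the $A_i$ have no common factor.

Proposition \ref{elim} now gives $I_{Z,H}=I(A)$, $I_{C'}=(x,p)$, $q=ph$ for some form $h\neq0$, and $I_C=J(B,h)$. By \eqref{eta} we have $\eta=\deg q-\deg p=\deg h\ge0$, which is (iii).
\end{proof}

The next lemma is needed only for the last sentence of part (b).

\begin{lemma}\label{coprime}
If $B$ satisfies {\rm(i)} and none of $f_1,\dots,f_s$ is a non-zero constant, then the $A_i$ have no common factor.
\end{lemma}

\begin{proof}
Suppose that all the $A_i$ vanish on an integral curve $Y\subset H$. View $A|_Y$ as a map of vector bundles with target $\mathcal F=\bigoplus_{i=1}^s\cO_Y(\deg f_i)$. Its cokernel is supported on all of $Y$, and by (i) it is generated by the image of the section $(f_1,\dots,f_s)$ of $\mathcal F$. As $Y$ is integral, this section identifies the cokernel with $\cO_Y$. The projection $\mathcal F\to\cO_Y$ then gives an identity
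$$
\lambda_1f_1+\dots+\lambda_sf_s=1,\qquad\lambda_i\in H^0(\cO_Y(-\deg f_i)).
$$
But $\lambda_i=0$ if $\deg f_i>0$, and $f_i=0$ otherwise. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(b)}]
Put $J=J(B,h)$ and $q=ph$. By \eqref{eta} we have $\deg q=\deg f_{s+1}+1$, so Proposition \ref{elim} gives an exact sequence of graded $S$-modules
$$
0\to R/J\to\coker N\to\coker M\to0 .
$$
Since $\det N=\pm pq\ne0$, the middle term is a torsion module, and it has depth at least $2$ by (F1). The last term has finite length by (i). Taking local cohomology, we get
$$
H^0_\fm(R/J)=0,\qquad H^1_\fm(R/J)\cong\coker M .
$$
By (F3), $J$ is the saturated ideal of a curve $C\subset2H$ with $M_C\cong\coker M$.

If $I(A)$ defines a finite scheme, then the $A_i$ have no common factor, and Proposition \ref{elim}(3) gives the triple of $C$. The last assertion is Lemma \ref{coprime}.
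\end{proof}

This proves Theorem \ref{main}. We close with two remarks on its statement.

\begin{remark}
In \cite{CGN}, a minimal Hilbert--Burch matrix $A$ of $Z$ and a row $(p_1,\dots,p_{s+1})$ expressing an equation of $C'$ are fixed in advance. The proof of (a) allows any such choice.

Indeed, take $s$ as small as possible. Then $A$ has entries in $\fm$, so by (F4) it is a minimal Hilbert--Burch matrix of $Z$. By uniqueness of minimal resolutions, every other one is obtained by changing $\gamma_1,\dots,\gamma_s$ and the basis of relations. Once $A$ is fixed, (F4) shows that the last row of $D$ is determined by $C'$ up to a scalar factor $\kappa\in K^*$ and the addition of a combination of the rows of $A$, say with coefficients $\mu_i$. Replacing $\gamma_i$ by $\kappa\gamma_i-\mu_ix$ for $i\le s$ makes exactly this change.
\end{remark}

\begin{remark}\label{unit}
Conditions (i)--(iii) alone do not force $I(A)$ to define a finite scheme. Take $s=2$ and
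$$
B=\begin{bmatrix}y&z&t^3&y^2\\0&0&y&1\\0&y&0&0\end{bmatrix},
$$
with row degrees $1,3,1$ and column degrees $2,2,4,3$. The maximal minors of $M$ include $y$, $z$ and $t^3-y^3$, so (i) holds. Also $p=-y^3$ and $\eta=0$. However, $I(A)=(yz,y^2)$ vanishes on a line.
\end{remark}

\end{document}
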